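\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dist}{\mathrm{dist}}

\title{Many colours without a monochromatic Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Which hypergraph on $n$ vertices has the most $r$-edge-colourings with no monochromatic copy of a given hypergraph? This is the hypergraph form of a problem of Erd\H{o}s and Rothschild. In 2009, Lefmann, Person, R\"odl and Schacht answered it for the Fano plane when $r \le 3$, and showed that the answer changes when $r \ge 4$. In that range even the growth rate of the maximum has remained unknown.

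In this paper we determine the growth rate for every sufficiently large $r$. We show that in almost every colouring of an optimal hypergraph all colour classes are bipartite, and deduce that the maximum is $\exp\big(\theta_r \binom n3 + O_r(n^2)\big)$, where $\theta_r$ is the largest value of an explicit cubic form on probability measures on $\{0,1\}^r$.

We then prove that $\theta_r = \E \ln \max(1,\Bin(r,3/4)) + (8+o(1))4^{-r}\ln\ln r$. The optimal hypergraphs are multipartite, with almost all of their vertices lying in $(1/3+o(1))2^r$ parts of nearly equal size.
\end{abstract}

\section{Introduction} \label{sec:intro}

Tur\'an-type theorems bound the number of edges in a graph or hypergraph that avoids a fixed subgraph. In 1974, Erd\H{o}s and Rothschild~\cite{E74} proposed a counting variant, in which the host may contain the forbidden subgraph, and one maximises the number of $r$-edge-colourings in which no copy is monochromatic. Colouring an extremal graph arbitrarily gives a lower bound. For two colours and triangles this is best possible, by a theorem of Yuster~\cite{Y96}. Alon, Balogh, Keevash and Sudakov~\cite{ABKS04} proved the same for all cliques when $r \in \{2,3\}$ and $n$ is large, and showed that it fails for $r \ge 4$.

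With four or more colours the problem is much harder. For triangles it was solved for $r=4$ by Pikhurko and Yilma~\cite{PY12}, for $r=5$ (asymptotically) and $r=6$ by Botler et al.~\cite{B19}, and for $r=7$ by Pikhurko and Staden~\cite{PS24}. Pikhurko, Staden and Yilma~\cite{PSY17} expressed the growth rate for cliques as the value of a finite optimisation problem. We refer to~\cite{GPPS25} for a recent overview.

Here we consider the problem for hypergraphs, where we know of no general reduction of this kind.

\subsection{Erd\H{o}s--Rothschild for the Fano plane}

The \emph{Fano plane} is the $3$-graph formed by the seven lines of the projective plane of order two. A $3$-graph is \emph{bipartite} if its vertices can be split into two sides, neither of which contains an edge. Bipartite $3$-graphs are Fano-free, and de Caen and F\"uredi~\cite{dCF00} showed that the resulting edge density of $3/4$ is asymptotically best possible. F\"uredi and Simonovits~\cite{FS05} and Keevash and Sudakov~\cite{KS05} proved that the balanced complete bipartite $3$-graph is extremal for large $n$, and Bellmann and Reiher~\cite{BR19} extended this to all $n \ge 7$.

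Call an edge-colouring \emph{Fano-free} if each colour class is. Let $c_r(n)$ be the largest number of Fano-free $r$-colourings of an $n$-vertex $3$-graph, and call a $3$-graph \emph{optimal} if it attains this number. Lefmann, Person, R\"odl and Schacht~\cite{LPRS09} showed that the balanced complete bipartite $3$-graph is optimal for $r \in \{2,3\}$ and large $n$, and is far from optimal for $r \ge 4$. The results for two and three colours were carried over to other hypergraphs in~\cite{LP13,LPS10}. To our knowledge, the limit of $\ln c_r(n)/\binom n3$ has not been determined for any $r \ge 4$. The best upper bound we know of is $\ln(3r/4)$, which comes from the Tur\'an density and the concavity of the logarithm.

\subsection{Our results}

A natural construction gives each colour its own bipartition. A \emph{labelling} is a map $\phi : [n] \to \{0,1\}^r$. Let $B_i(\phi)$ be the complete bipartite $3$-graph whose sides are given by the $i$th coordinate, and let $d_\phi(e)$ be the number of $i$ with $e \in B_i(\phi)$. The union $H(\phi)$ of the $B_i(\phi)$ is complete multipartite: it consists of all triples on which $\phi$ is not constant. Using colour $i$ only on $B_i(\phi)$ gives
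\[ N(\phi) = \prod_{e \in H(\phi)} d_\phi(e) \]
Fano-free colourings of $H(\phi)$. Set $N_r(n) = \max_\phi N(\phi)$.

For $x,y,z \in \{0,1\}^r$, let $d(x,y,z)$ count the coordinates in which the three words are not all equal. Write $\ln^+ d = \ln\max(d,1)$, and for a probability measure $\mu$ on $\{0,1\}^r$ define
\[ \Phi(\mu) = \sum_{x,y,z} \mu(x)\mu(y)\mu(z) \ln^+ d(x,y,z), \qquad \theta_r = \max_\mu \Phi(\mu). \]
If $\mu$ is the distribution of the labels of $\phi$, then $\ln N(\phi) = \Phi(\mu)\binom n3 + O_r(n^2)$. Our first theorem says that, with many colours, this construction accounts for almost all colourings of an optimal hypergraph.

\begin{theorem} \label{thm:structure}
There is an $r_0$ such that for every $r \ge r_0$ there is a $\gamma>0$ for which the following hold when $n$ is large.
\begin{itemize}
\item[(i)] Every $n$-vertex $3$-graph has at most $e^{-\gamma n^2}N_r(n)$ Fano-free $r$-colourings with a non-bipartite colour class.
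\item[(ii)] We have $N_r(n) \le c_r(n) \le 2^{rn+1}N_r(n)$. In particular, $\ln c_r(n) = \theta_r\binom n3 + O_r(n^2)$.
\item[(iii)] For every optimal $H$ there is a labelling $\phi$ with $N(\phi) \ge 2^{-rn-1}N_r(n)$ such that $H \subseteq H(\phi)$, and $H$ contains all but at most $rn+1$ of the triples with $d_\phi(e) \ge 2$.
\end{itemize}
\end{theorem}

The uniform measure has value $\Phi_0 = \E\ln^+\Bin(r,3/4)$. Our second theorem shows that it is not a maximiser, and finds the exponentially small amount by which it can be beaten.

\begin{theorem} \label{thm:value}
As $r \to \infty$,
\[ \theta_r = 4^{-r}\left( \sum_{j=2}^r \binom rj 3^j \ln j + (8+o(1))\ln\ln r \right). \]
Moreover, every maximiser of $\Phi$ has all but $o(1)$ of its mass on a set of $(1/3+o(1))2^r$ words, each of mass $(3+o(1))2^{-r}$.
\end{theorem}

Thus the number of parts in an optimal hypergraph is exponential in $r$. The factor $3$ also shows that, for large $r$, the uniform measure on a binary linear code is never a maximiser. Our construction instead perturbs the uniform measure on the words whose weight is divisible by three.

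\subsection{Notation and organisation}

We identify a $3$-graph with its edge set. The \emph{link} of a vertex $v$ is the set of pairs that form an edge with $v$. We write $\dist$ for Hamming distance and $t^+$ for $\max(t,0)$. For a function $f$ on $\{0,1\}^r$, the mean $\E f$ and the inner product $\langle f,g\rangle = \E fg$ refer to the uniform measure. Its Fourier coefficients are $\hat f(S) = \langle f,\chi_S\rangle$, where $\chi_S(x) = (-1)^{\sum_{i\in S}x_i}$.

In Section~\ref{sec:opt} we study $\Phi$ and prove Theorem~\ref{thm:value}. In Section~\ref{sec:hyper} we return to hypergraphs and prove Theorem~\ref{thm:structure}. Section~\ref{sec:conc} describes what remains open.

\section{An optimisation problem} \label{sec:opt}

Throughout this section $r$ is large, and asymptotic notation refers to $r\to\infty$.

\subsection{A general identity}

Let $\mu$ be a probability measure on $\{0,1\}^r$, and put $f = 2^r\mu$ and $F = f-1$. For $U \subseteq [r]$, let $f^U$ be the average of $f$ over the coordinates in $U$, and set
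\begin{equation} \label{eq:D}
D(U) = \E (f^U)^3 - 1 = \E (f^U-1)^2(f^U+2) \ge 2\sum_{\emptyset \ne S \subseteq [r]\setminus U} \hat f(S)^2.
\end{equation}
For $1 \le s \le r-1$ define
\[ a_s = \int_0^1 \frac{u^s(1-u)^{r-s}}{u\ln(1/u)}\,du, \qquad A_s = \binom rs a_s, \qquad L = \int_0^1 \frac{1-u-(1-u)^r}{u\ln(1/u)}\,du, \]
and let the \emph{penalty} of $\mu$ be
\[ \Pi = \sum_{\emptyset \ne U \ne [r]} 4^{|U|}a_{|U|}D(U) \ge 0. \]
The next lemma shows that $\mu$ gains from being uneven, and pays for any unevenness in its proper marginals.

\begin{lemma} \label{lem:identity}
We have $4^r(\Phi(\mu)-\Phi_0) = L(\E f^3-1) - \Pi$.
\end{lemma}

\begin{proof}
For every integer $d \ge 0$,
\begin{equation} \label{eq:frullani}
\ln^+ d = \int_0^1 \frac{u-u^d+(1-u)\one_{d=0}}{u\ln(1/u)}\,du.
\end{equation}
For $d\ge1$ this is Frullani's integral, and for $d=0$ both sides vanish. If $d = d(x,y,z)$, then $u^d$ is the sum of $u^{|U|}(1-u)^{r-|U|}$ over all $U$ outside which $x$, $y$ and $z$ agree. Three independent samples from $\mu$ agree outside $U$ with probability $4^{|U|-r}(1+D(U))$. Take expectations in~\eqref{eq:frullani}, subtract the same formula for the uniform measure, and use $D([r])=0$.
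\end{proof}

\begin{lemma} \label{lem:weights}
The following estimates hold.
\begin{itemize}
\item[(i)] $\frac1{r-s} \le A_s \le \frac1s+\frac1{r-s}$.
\item[(ii)] $L = \ln\ln r+O(1)$.
\item[(iii)] $\sum_{s \le 0.9r}A_s \ge L+1$.
\item[(iv)] $\sum_{s\le r^{3/4}}A_s = O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use $1-u \le \ln(1/u) \le (1-u)/u$ and evaluate the resulting beta integrals.

For (ii), the intervals $(0,1/r)$ and $(1/2,1)$ contribute $O(1)$, as the numerator is at most $\min(ru,1-u)$. On $(1/r,1/2)$, replacing the numerator by $1$ changes the integral by $O(1)$, and gives $\ln\ln r-\ln\ln2$.

By the binomial theorem and~\eqref{eq:frullani}, $\sum_{s=1}^{r-1}A_s = L+\ln r$. By (i), the terms with $s>0.9r$ add up to at most $\ln(10/9)+\ln(r/10)+1+o(1) \le \ln r-1$. This gives (iii).

Finally, put $t=\lfloor r^{3/4}\rfloor$. The sum in (iv) is the integral of $\Prob(1\le\Bin(r,u)\le t)/(u\ln(1/u))$. The interval $(0,1/r)$ contributes at most $1/\ln r$, and $(1/r,r^{-1/8})$ at most $\ln 8$. For larger $u$ the probability is at most $r^t(1-u)^{r-t} \le (1-u)/r$, so the integrand is at most $1$.
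\end{proof}

We will need two consequences of a small penalty.

\begin{lemma} \label{lem:penalty}
For every $\mu$ and every $\rho\in(0,1]$,
\begin{equation} \label{eq:fourier}
\sum_{1\le|S|\le r-1}\rho^{|S|}\hat f(S)^2 \le r^2\left(\frac{1+3\rho}4\right)^r\Pi.
\end{equation}
Furthermore, if $x$ and $y$ are independent samples from $\mu$, then
\begin{equation} \label{eq:close}
\Prob(\dist(x,y)\le r/4) = O(r^{-2}+4^{-r}\Pi).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:D}, $\Pi \ge \sum_{S\ne\emptyset}K(|S|)\hat f(S)^2$, where $K(w) = \sum_{s=1}^{r-w}\binom{r-w}s4^sa_s$. For every $u\in[0,1]$, Lemma~\ref{lem:weights}(i) gives $ra_s \ge \binom rs^{-1} \ge u^s(1-u)^{r-s}$. Hence
\[ rK(w) \ge (1+3u)^{r-w}(1-u)^w-1. \]
For $1\le w\le r-1$ we also have $K(w)\ge4a_1\ge4/r^2$, and so $(1+3u)^{r-w}(1-u)^w \le r^2K(w)$. Choose $u$ with $\rho=(1-u)/(1+3u)$. Then $1+3u=4/(1+3\rho)$, and~\eqref{eq:fourier} follows.

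Next let $t = 1-2\dist(x,y)/r = \frac1r\sum_i\chi_{\{i\}}(x)\chi_{\{i\}}(y)$. Expanding the fourth power, the expectation of $t^4$ is
\[ O\Big(r^{-2}+r^{-3}\sum_{|S|=2}\hat f(S)^2+r^{-4}\sum_{|S|=4}\hat f(S)^2\Big). \]
For $j\in\{2,4\}$ we have $4^{-r}K(j)\ge4^{-j}a_{r-j}=\Omega(r^{-j})$, so this is $O(r^{-2}+4^{-r}\Pi)$. Markov's inequality now gives~\eqref{eq:close}.
\end{proof}

\subsection{A construction}

The uniform measure on the words of weight divisible by three has $\E f^3 = 9+o(1)$, but its penalty is of order $\ln r$. We reduce the penalty to a constant by changing the measure mainly on words of atypical weight.

\begin{lemma} \label{lem:lower}
We have $4^r(\theta_r-\Phi_0)\ge(8-o(1))L$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$, let $\Delta$ be the open triangle with vertices $1,\omega,\omega^2$, and fix $a\in(0,1)$. There is a polynomial $p$ with $p(0)=0$ and $p(1)=a$ that maps the closed unit disc into $\Delta$. Indeed, let $g$ be a conformal map from the open disc onto $\Delta$ with $g(0)=0$. Take a sufficiently long Taylor polynomial of $z\mapsto g(g^{-1}(a)z)$, and correct its linear coefficient. Implicit constants below may depend on $p$.

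Put $\beta=r^{-2/3}$. For a word $x$ of weight $j$, define
\[ h(x) = 1+2\operatorname{Re}\left(\omega^j\,p\big(e^{i\beta(j-r/2)}\big)\right). \]
As $\omega\Delta=\Delta$, we have $0\le h\le3$. The function $h-1$ is a linear combination, with bounded coefficients, of the functions $e^{\pm i(2\pi/3+k\beta)j}$ for $1\le k\le\deg p$. Averaging one of these over $s$ coordinates multiplies its modulus by $\cos(\pi/3+k\beta/2)^s \le 2^{-s}e^{-\beta s/2}$. Hence $h^U = 1+O(2^{-s}e^{-\beta s/2})$ whenever $|U|=s$, including the case $s=r$.

Take $f=h/\E h$. Then $D(U)=O(4^{-s}e^{-\beta s})$, so $\Pi=O(\sum_sA_se^{-\beta s})=O(1)$ by parts (i) and (iv) of Lemma~\ref{lem:weights}. For a uniformly random word, $\beta(j-r/2)$ tends to $0$ in probability, and $j$ is asymptotically uniform modulo $3$. Thus $\E f^3\to\frac13\left((1+2a)^3+2(1-a)^3\right)$. This limit tends to $9$ as $a\to1$, and we are done by Lemma~\ref{lem:identity}.
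\end{proof}

\subsection{Heavy words}

For the upper bound, we first show that nothing is gained from words on which $f$ is exponentially large.

\begin{lemma} \label{lem:heavy}
Fix $h\in(1,1.9)$. For every $\mu$,
\[ \E f^3\one_{f>1.9^r} \le \frac{\Pi}{L+1/2} \qquad\text{and}\qquad \E f^3\one_{h^r<f\le1.9^r}\le e^{-\Omega(r)}\,\Pi. \]
\end{lemma}

\begin{proof}
Let $g=f\one_{f>1.9^r}$, and let $|U|=s\le0.9r$. Wherever $g^U>0$ we have $f^U\ge(1.9/2^{0.9})^r$, which is exponentially large. Also $(g^U)^3\ge4^{-s}(g^3)^U$, because $g\ge0$. By~\eqref{eq:D}, it follows that $4^sD(U)\ge(1-e^{-\Omega(r)})\E g^3$. Lemma~\ref{lem:weights}(iii) gives the first inequality.

For the second we use the squared Krawtchouk kernel, familiar from the linear programming proof of Rao's bound on orthogonal arrays~\cite{D73}. For $p\in(0,1/2)$ and $q=1-p$, put $\alpha(p)=2p^pq^q$ and $\beta(p)=2/(1+4pq)$. We will show that, for fixed $p$ and $h_1>\alpha(p)$,
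\begin{equation} \label{eq:rao}
\E f^2\one_{f>h_1^r}\le\beta(p)^{-r}e^{o(r)}\,\Pi.
\end{equation}

Let $\ell=\lfloor pr\rfloor$ and $V=\binom r\ell$. Consider the probability distribution
\[ P(y)=2^{-r}V^{-1}\Big(\sum_{|S|=\ell}\chi_S(y)\Big)^2, \]
and write $(Pg)(x)=\sum_yP(y)g(x+y)$. We have $P(0)=2^{-r}V=\alpha(p)^{-r}e^{o(r)}$. If $w=|S|$ is even and at most $2\ell$, then the eigenvalue of $P$ on $\chi_S$ is $V^{-1}\binom w{w/2}\binom{r-w}{\ell-w/2}$. Otherwise it is $0$. In particular, $P$ is positive semidefinite.

Now let $g=f\one_{f>h_1^r}$ and $X=\langle g,Pg\rangle$. Then $X\ge P(0)\E g^2\ge2\E g$, and so $\langle F,Pg\rangle\ge X-\E g\ge X/2$. By the Cauchy--Schwarz inequality,
\[ \langle F,PF\rangle\ge X/4\ge P(0)\E g^2/4. \]
Put $\tau=p/q$ and $\rho=2\tau/(1+\tau^2)$. Since $\binom w{w/2}\le2^w$ and $\binom mk\le(1+\tau^2)^m\tau^{-2k}$, the eigenvalue on $\chi_S$ is at most $V^{-1}\tau^{-2\ell}(1+\tau^2)^r\rho^{|S|}$. It vanishes for $S=[r]$, so~\eqref{eq:fourier} gives
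\[ \E g^2\le4r^2(V\tau^\ell)^{-2}\left(\frac{1+6\tau+\tau^2}2\right)^r\Pi. \]
This is~\eqref{eq:rao}, because $V\tau^\ell=q^{-r}e^{o(r)}$ and $q^2(1+6\tau+\tau^2)=1+4pq$.

We next check that $\alpha(p)<\beta(p)$. With $y=(q-p)^2\in(0,1)$,
\[ \ln\frac{\beta(p)}{\alpha(p)}=\sum_{k\ge1}\left(\frac1{k2^k}-\frac1{2k(2k-1)}\right)y^k. \]
The coefficient is zero for $k=1$, positive for $k\in\{2,3\}$, and negative for $k\ge4$. The coefficients sum to $0$, and replacing every $y^k$ by $y^3$ strictly decreases the series. Hence the series is positive.

As $\alpha$ decreases continuously from $2$ to $1$, the intervals $(\alpha(p),\beta(p))$ cover $(1,2)$. By compactness, $[h,1.9]$ is covered by finitely many intervals $(h_1,h_2)$, each satisfying $\alpha(p)<h_1<h_2<\beta(p)$ for some $p$. For each of these,~\eqref{eq:rao} gives $\E f^3\one_{h_1^r<f\le h_2^r}\le(h_2/\beta(p))^re^{o(r)}\Pi$. Summing completes the proof.
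\end{proof}

\subsection{The upper bound}

We will see that the Fourier weight of a maximiser lies almost entirely on sets of size at least $(3/4-o(1))r$. Friedman's argument for orthogonal arrays~\cite{F92} then bounds the second moment of $f$ by $3+o(1)$. Most of the work is in bounding the third moment.

\begin{proof}[Proof of Theorem~\ref{thm:value}]
For each $r$ let $\mu$ be any maximiser, and put $M=\E f^3$. Since $\Phi(\mu)\ge\Phi_0$, we have $\Pi\le LM$. Given $h\in(1,1.9)$, write $M=M_1+M_2+M_3$, according to whether $f\le h^r$, $h^r<f\le1.9^r$ or $f>1.9^r$. We have $M_1\le h^{2r}$, while Lemma~\ref{lem:heavy} gives $M_2\le e^{-\Omega(r)}M$ and $M_3\le LM/(L+1/2)$. Hence $M\le3Lh^{2r}$. As $h$ was arbitrary,
\begin{equation} \label{eq:subexp}
M\le e^{o(r)}\qquad\text{and}\qquad\Pi\le e^{o(r)}.
\end{equation}
For each fixed $h$ we therefore have $M_2=o(1)$. Since $\Pi\ge LM_3$, Lemma~\ref{lem:identity} gives
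\begin{equation} \label{eq:M1}
4^r(\theta_r-\Phi_0)\le L(M_1-1+o(1)).
\end{equation}

Let $\cA$ be the operator that averages a function over the $r$ neighbours of a word. Its eigenvalue on $\chi_S$ is $1-2|S|/r$. Let $\nu_r$ be the measure on $[-1,1]$ that puts mass $\hat f(S)^2$ at this eigenvalue, for each $S\ne\emptyset$. For fixed $\varepsilon>0$, we may choose $\rho$ slightly below $1$ so that $(1+3\rho)/4<\rho^{3/4-\varepsilon}$. Then~\eqref{eq:fourier} and~\eqref{eq:subexp} give
\begin{equation} \label{eq:tail}
\nu_r\big([-1/2+2\varepsilon,1]\big)\le e^{-\Omega(r)}.
\end{equation}
As $0\le\langle f,\cA f\rangle=1+\int\lambda\,d\nu_r$, the total mass of $\nu_r$ is bounded. It therefore suffices to prove the theorem along subsequences on which $\nu_r$ converges weakly. The limit $\nu$ is supported on $[-1,-1/2]$. On this interval the polynomial $\kappa(\lambda)=-(1+\lambda)(1+2\lambda)$ takes values in $[0,1/8]$. Put $\sigma=\int\kappa\,d\nu\ge0$.

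Choose $c>0$ such that $\nu_r([-0.4,1])\le e^{-cr}$ for large $r$, and fix $h$ with $h^3<e^c$. Write $T(t)=\E((f-t)^+)^2$.

\begin{claim} \label{clm:excess}
We have $T(5)\le\frac34\sigma+o(1)$ and $\E(f-3)^2(f-6)^+\one_{f\le h^r}\le7\sigma+o(1)$.
\end{claim}

We first finish the proof assuming the claim. Let $Z=(1+2\cA)F=f+2\cA f-3$ and $R=9f+6Z(f+Z)$. Since $\E Z=0$,
\[ \E R=9+12\langle(1+2\cA)F,(1+\cA)F\rangle=9-12\sigma+o(1). \]
Pointwise, $Z\ge f-3$. For given $f\ge2$, the value of $R$ is smallest when $Z=f-3$. For $f\le2$ we use $Z(f+Z)\ge-f^2/4$. This yields
\[ R-f^3\ge\begin{cases}2f&\text{if }f\le2,\\(f-3)^2(6-f)&\text{if }f>2.\end{cases} \]
In particular $R\ge0$, as the second bound reads $R\ge12f^2-45f+54$. Summing over the words with $f\le h^r$ and using Claim~\ref{clm:excess}, we obtain
\begin{equation} \label{eq:slack}
M_1+\E\left(2f\one_{f\le2}+(f-3)^2(6-f)\one_{2<f\le6}\right)\le9-5\sigma+o(1).
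\end{equation}
Thus $M_1\le9+o(1)$. Together with~\eqref{eq:M1} and Lemmas~\ref{lem:weights}(ii) and~\ref{lem:lower}, this gives the formula for $\theta_r$.

Lemma~\ref{lem:lower} and~\eqref{eq:M1} also give $M_1\ge9-o(1)$. Hence $\sigma=0$, the expectation in~\eqref{eq:slack} tends to $0$, and $T(5)\to0$. Since $f\le22(f-5)^2$ for $f\ge5.5$, it follows that $\E f\one_{|f-3|>\varepsilon}\to0$ for every $\varepsilon>0$. This is the second statement of the theorem.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:excess}]
Let $g$ be a polynomial with non-negative coefficients and $g(0)=1$. Then $f\le g(\cA)f=g(1)+g(\cA)F$ pointwise, and so $T(t)\le\int g^2\,d\nu_r$ whenever $t\ge g(1)$.

First take $g=(7+15\lambda+8\lambda^4)/7=-\kappa(\lambda)(7-6\lambda+4\lambda^2)/7$. Then $g(1)<5$, and $g^2\le\frac18(17/7)^2\kappa\le\frac34\kappa$ on $[-1,-1/2]$. This gives the bound on $T(5)$.

Next take $g=(1+2\lambda)(1+\lambda)^{k+1}$, for which $g(1)=6\cdot2^k$. For fixed $k\ge0$ we obtain $T(6\cdot2^k)\le4^{-k}\sigma/8+o(1)$. Splitting the integral at $\lambda=-0.4$ gives $T(6\cdot2^k)=O(0.36^k+4^ke^{-cr})$, uniformly in $k$. By dominated convergence and the choice of $h$,
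\[ \sum_{k\ge0:\,2^k\le h^r}2^kT(6\cdot2^k)\le\sigma/4+o(1). \]
With $z=(f-6)^+$, we have $(f-3)^2z=9z+6z^2+z^3$. Here $9z\le\frac94((f-5)^+)^2$, and $z^3=3\int_6^{h^r}((f-t)^+)^2\,dt$ when $f\le h^r$. As $T$ is non-increasing, the expectation in the claim is at most
\[ \frac94T(5)+6T(6)+18\sum_{k\ge0:\,2^k\le h^r}2^kT(6\cdot2^k)\le\left(\frac{27}{16}+\frac34+\frac92\right)\sigma+o(1)\le7\sigma+o(1). \qedhere \]
\end{proof}

We record the properties of maximisers needed in the next section.

\begin{cor} \label{cor:max}
For large $r$, every maximiser $\mu$ has the following properties.
\begin{itemize}
\item[(i)] Every word has mass less than $1.5^{-r}$.
\item[(ii)] Each of the sets $\{x:x_i=0\}$ and $\{x:x_i=1\}$ has mass greater than $1/3$.
\item[(iii)] For every word $z$, we have $\sum_{x,y}\mu(x)\mu(y)\ln^+d(x,y,z)\le\theta_r$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from $\mu(x)^3\le4^{-r}M$ and~\eqref{eq:subexp}. Part (ii) holds because $\hat f(\{i\})=o(1)$ by~\eqref{eq:tail}. If (iii) failed, then mixing $\mu$ with a small point mass at $z$ would increase $\Phi$.
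\end{proof}

\section{Multicoloured hypergraphs} \label{sec:hyper}

From now on $r$ is a large fixed integer, and $o(\cdot)$ refers to $n\to\infty$. We assign to each colouring a tuple of Fano-free $3$-graphs from a short list, and bound the number of colourings assigned to a tuple by a product over the edges. Clemens, Das and Tran~\cite{CDT18} used this counting scheme with maximal intersecting families, and H\`an and Jim\'enez~\cite{HJ18} used it with containers.

\subsection{A single colour}

Besides the Tur\'an density of the Fano plane, we need two known results. The first is due to F\"uredi and Simonovits~\cite{FS05}.

\begin{theorem} \label{thm:FS}
There is a $\delta_0>0$ such that, for large $n$, every Fano-free $3$-graph on $n$ vertices with minimum degree at least $(3/4-\delta_0)\binom n2$ is bipartite.
\end{theorem}

By the container theorem~\cite{BMS15,ST15}, there are $e^{o(n^3)}$ hypergraphs on $[n]$, each with $o(n^7)$ Fano planes, such that every Fano-free $3$-graph lies in one of them. By the removal lemma (see~\cite{KNRS10} for linear hypergraphs), each can be made Fano-free by deleting $o(n^3)$ edges. This gives the second result.

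\begin{theorem} \label{thm:containers}
There is a family $\cM$ of $e^{o(n^3)}$ Fano-free $3$-graphs on $[n]$ such that every Fano-free $3$-graph on $[n]$ has all but $o(n^3)$ of its edges in some member of $\cM$.
\end{theorem}

We will use two descriptions of the Fano plane.
\begin{itemize}
\item[(F1)] It consists of three lines $vaa'$, $vbb'$, $vcc'$, and the four transversals $abc$, $ab'c'$, $a'bc'$, $a'b'c$.
\item[(F2)] It consists of a line $abc$, and the six triples that join $a$, $b$ and $c$ respectively to the three perfect matchings on four further points.
\end{itemize}
The following lemma is a version of the standard stability argument from~\cite{FS05,KS05}.

\begin{lemma} \label{lem:single}
There is a $\delta>0$ such that for every $\varepsilon>0$ there is an $\eta>0$ with the following property. If $n$ is large and $G$ is a Fano-free $3$-graph on $[n]$ with $|G|\ge(3/4-\eta)\binom n3$, then there are a complete bipartite $3$-graph $B$ on $[n]$ and a set $R\subseteq[n]$ such that
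\begin{itemize}
\item[(i)] every edge of $G\setminus B$ meets $R$, and
\item[(ii)] every vertex of $R$ lies in at most $\varepsilon n^2$ edges of $G\setminus B$, and in at least $\delta n^2$ edges of $B\setminus G$.
\end{itemize}
\end{lemma}

\begin{proof}
Repeatedly delete a vertex of degree less than $(3/4-\delta_0)\binom m2$, where $m$ is the current number of vertices. As the Tur\'an density is $3/4$, at every stage we have $\delta_0\big(\binom n3-\binom m3\big)\le(\eta+o(1))\binom n3$. Hence the process stops after deleting a set $R$ of $O(\eta n)$ vertices. By Theorem~\ref{thm:FS}, what remains is bipartite, say with sides $X$ and $Y$. Counting edges shows that both sides have size $(1/2+O(\sqrt\eta))n$, and that only $O(\eta n^3)$ crossing triples are missing from $G$.

Suppose the link of some $v\in R$ had at least $\varepsilon n^2/2$ pairs in each side. There would be $\Omega(\varepsilon^3n^6)$ choices of disjoint link pairs $aa',bb'\subseteq X$ and $cc'\subseteq Y$. Each missing triple is a transversal for $O(n^3)$ of them, so for small $\eta$ some choice gives a Fano plane by (F1).

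We may therefore add each $v\in R$ to a side in which its link has fewer than $\varepsilon n^2/2$ pairs. Let $B$ be the resulting complete bipartite $3$-graph. Then (i) holds, and $v$ lies in at most $\varepsilon n^2/2+|R|n\le\varepsilon n^2$ edges of $G\setminus B$. The degree of $v$ is at most $(3/4-\delta_0+O(\eta))\binom n2$ in $G$, and at least $(3/4-O(\sqrt\eta))\binom n2$ in $B$. Thus we can take $\delta=\delta_0/4$.
\end{proof}

\subsection{A structural result}

For a tuple $\vec G=(G_1,\dots,G_r)$ of Fano-free $3$-graphs on $[n]$, let $d(e)$ be the number of $G_i$ containing the triple $e$, and set $W(\vec G)=\sum_e\ln^+d(e)$. Let $W^*$ be the maximum of $W$ over all such tuples.

\begin{prop} \label{prop:stability}
Let $r$ be sufficiently large. If $W(\vec G)\ge W^*-o(n^3)$, then there is a labelling $\phi$ such that $|G_i\setminus B_i(\phi)|=o(n^3)$ for every $i$. In particular, $W^*=\ln N_r(n)+o(n^3)$.
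\end{prop}

\begin{proof}
In this proof $\E$ and $\Prob$ refer to a uniformly random triple, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $r$. Put $m=3r/4$, and for integers $0\le j\le r$ let
\[ \psi(j)=\ln m+(j-m)/m-\ln^+j\ge0. \]
We have $\psi(j)=\Omega((j/m-1)^2)$ for all $j$, and $\psi(j)\ge\frac13\ln r$ for $j\le\sqrt r$. Also $\psi(j)=O((j/m-1)^2)$ for $j\ge m/2$, and $\psi(j)\le\ln r$ otherwise. Evaluating $\psi$ at $\Bin(r,3/4)$ therefore shows that $\ln m-\Phi_0=O(1/r)$.

A random labelling gives $W^*\ge\Phi_0\binom n3$. Write $|G_i|=(3/4-\eta_i)\binom n3$, so that $\eta_i\ge-o(1)$. Then $\E\psi(d)+\frac1m\sum_i\eta_i=\ln m-\E\ln^+d\le O(1/r)$, and hence
\begin{equation} \label{eq:rough}
\E\psi(d)=O(1/r)\qquad\text{and}\qquad\sum_i\eta_i=O(1).
\end{equation}

We first show that each $\eta_i$ is small. Fix $i$, let $d'(e)$ count the $G_j$ with $j\ne i$ that contain $e$, and put $w=\ln^+(d'+1)-\ln^+d'\in[0,1]$. If $|d/m-1|\le r^{-1/6}$, then $w=1/m+O(r^{-7/6})$. By~\eqref{eq:rough}, this condition fails with probability $O(r^{-2/3})$. Moreover $w=O(r^{-1/2})$ unless $d\le\sqrt r$, an event of probability $O(1/(r\ln r))$. Thus $\E|w-1/m|=O(1/(r\ln r))$. Replacing $G_i$ by a balanced complete bipartite $3$-graph increases $\E\ln^+d$ by at least $\eta_i/m-\E|w-1/m|$. The increase is at most $o(1)$, so $\eta_i=O(1/\ln r)$.

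For large $r$ we can now apply Lemma~\ref{lem:single} to each $G_i$, with $\varepsilon=\delta/100$. We obtain sets $R_i$ and complete bipartite $3$-graphs $B_i$, and we let $\phi$ be a labelling with $B_i=B_i(\phi)$. Put $J=n^2\sum_i|R_i|$. Our aim is to show that $J=o(n^3)$.

The lemma gives $|G_i\setminus B_i|\le\frac12|B_i\setminus G_i|$, and so $|G_i\triangle B_i|\le3(|B_i|-|G_i|)\le3(\eta_i+o(1))\binom n3$. By~\eqref{eq:rough}, we have $\E|d-d_\phi|=O(1)$ and $\Prob(d\le0.6r)=O(1/r)$. Hence
\begin{equation} \label{eq:apriori}
\Prob(d_\phi\le r/2)=O(1/r).
\end{equation}

Call a triple \emph{thin} if $d_\phi(e)\le r/8$, and let $\tau$ be the proportion of thin triples. Let $\mu$ be the distribution of the labels, let $b$ be the largest mass of a Hamming ball of radius $r/8$, and let $\pi$ be the probability in~\eqref{eq:close}. Then
\begin{equation} \label{eq:balls}
b^2\le\pi\qquad\text{and}\qquad\tau\le b\pi+o(1)\le\pi^{3/2}+o(1).
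\end{equation}
Every vertex lies in at most $b^2n^2$ thin triples. Three words in a ball of radius $r/8$ have $d(x,y,z)\le3r/8$, so~\eqref{eq:apriori} gives $b^3=O(1/r)$. In particular, $b^2\le\delta/2$.

Let $p(e)$ and $q(e)$ count the indices $i$ with $e\in G_i\setminus B_i$ and with $e\in B_i\setminus G_i$ respectively. If $e$ is not thin, then
\[ \ln^+d(e)-\ln d_\phi(e)\le\frac{p(e)-q(e)}{d_\phi(e)}\le\frac{8p(e)-q(e)}r. \]
Over all such triples, $p$ sums to at most $\varepsilon J$, and $q$ sums to at least $\delta J/6$. If $e$ is thin, then $\ln^+d(e)-\ln^+d_\phi(e)\le\min(\ln r,p(e))$. Altogether,
\begin{equation} \label{eq:compare}
W(\vec G)\le\ln N(\phi)-\frac{\delta J}{12r}+\min\left(\tau\binom n3\ln r,\ b^2J\right).
\end{equation}

The first term in the minimum gives $\Phi(\mu)\ge\Phi_0-\tau\ln r-o(1)$. Also $\sum_x\mu(x)^3\le\tau+o(1)$. By Lemma~\ref{lem:identity},
\[ 4^{-r}\Pi\le\Phi_0-\Phi(\mu)+L\sum_x\mu(x)^3\le2\tau\ln r+o(1), \]
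and so $\pi=O(r^{-2}+\tau\ln r)$ by~\eqref{eq:close}. We use this twice. From~\eqref{eq:apriori} we have $\tau=O(1/r)$, and hence $\pi=O(r^{-1}\ln r)$. Now~\eqref{eq:balls} gives $\tau=O((r^{-1}\ln r)^{3/2})$, and hence $\pi=O(r^{-3/2}(\ln r)^{5/2})$.

For large $r$ it follows that $b^2\le\delta/(24r)$. The second term in the minimum in~\eqref{eq:compare} then gives $W(\vec G)\le W^*-\delta J/(24r)$. Thus $J=o(n^3)$, as required.
\end{proof}

\subsection{Typical colourings}

It remains to remove the $o(n^3)$ stray edges. We deal first with vertices lying in many of them, and then with the rest. This is the order of steps used by Person and Schacht~\cite{PS09} to show that almost all Fano-free $3$-graphs are bipartite. Implicit constants may now depend on $r$, and on the constant $\xi$ below.

Fix any $3$-graph $H$ on $[n]$. Given a colouring of $H$ and a labelling $\phi$, an edge of colour $i$ is \emph{wrong} if it is not in $B_i(\phi)$. Call $\phi$ \emph{good} if $\ln N(\phi)\ge\ln N_r(n)-o(n^3)$. By compactness, the label distribution of a good labelling is within $o(1)$ of a maximiser of $\Phi$. It therefore satisfies parts (i) and (ii) of Corollary~\ref{cor:max}, and satisfies (iii) up to an error of $o(1)$.

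Applying Theorem~\ref{thm:containers} to each colour class assigns a tuple $\vec G\in\cM^r$ to every Fano-free colouring of $H$. At most $\exp(W(\vec G)+o(n^3))$ colourings are assigned to $\vec G$, and there are $e^{o(n^3)}$ tuples. Hence all but $e^{-n^2}N_r(n)$ colourings are assigned to tuples with $W(\vec G)\ge\ln N_r(n)-o(n^3)$. By Proposition~\ref{prop:stability}, each of these colourings has a good labelling $\phi$ with $o(n^3)$ wrong edges. We call them \emph{typical}, and fix such a labelling for each.

Let $\xi>0$ be sufficiently small in terms of $r$, and put $\xi'=2r4^r\xi$. There are at most $e^{\zeta n^2}$ ways to choose and colour at most $\xi'n^2$ triples through a given vertex, where $\zeta\to0$ as $\xi\to0$.

For a vertex $v$, let $\Lambda_i(v)$ be the set of pairs of words $\{x,y\}$, possibly with $x=y$, for which at least $\xi n^2$ edges $vab$ of colour $i$ have $\{\phi(a),\phi(b)\}=\{x,y\}$. The two \emph{sides} for colour $i$ are $\{x:x_i=0\}$ and $\{x:x_i=1\}$. Call $v$ \emph{exceptional} if, for some $i$, the set $\Lambda_i(v)$ has a pair inside each side. Consider the following property of $v$.
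\begin{itemize}
\item[$(*)$] For every $i$, if $\{x,x'\},\{y,y'\}\in\Lambda_i(v)$ lie inside opposite sides, then one of $x,x'$ is at distance $1$ from one of $y,y'$.
\end{itemize}

\begin{claim} \label{clm:star}
In all but $e^{-\Omega(n^3)}N_r(n)$ typical colourings, every vertex satisfies $(*)$.
\end{claim}

\begin{claim} \label{clm:exceptional}
Given a good labelling and a vertex $v$, there are at most $\exp\big((\theta_r-\frac1{20r})\frac{n^2}2\big)$ ways to colour the edges at $v$ so that $v$ is exceptional and satisfies $(*)$.
\end{claim}

\begin{claim} \label{clm:sparse}
Let $|S|=o(n)$, and let $\phi'$ be a labelling of $[n]\setminus S$ that differs from a good labelling on $o(n)$ vertices. Then $H-S$ has at most $e^{-\Omega(n^2)}N(\phi')$ Fano-free colourings in which, with respect to $\phi'$, some edge is wrong and every vertex lies in at most $\xi'n^2$ wrong edges.
\end{claim}

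We deduce the theorem before proving the claims.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take a typical colouring in which every vertex satisfies $(*)$, and let $S$ be its set of exceptional vertices. For $v\notin S$, choose a word $\phi'(v)$ such that, for every $i$, no pair of $\Lambda_i(v)$ lies inside the side containing $\phi'(v)$. Take $\phi'(v)=\phi(v)$ whenever possible. A vertex that is exceptional or relabelled lies in at least $\xi n^2$ edges that are wrong for $\phi$, so there are $o(n)$ such vertices. Consequently every vertex of $H-S$ lies in at most $r4^r\xi n^2+o(n^2)\le\xi'n^2$ edges that are wrong for $\phi'$.

There are $e^{O(n)}$ choices of $(\phi,S,\phi')$, and we fix one. Suppose first that $S\ne\emptyset$. By Claims~\ref{clm:exceptional} and~\ref{clm:sparse}, the number of corresponding colourings is at most
\[ 2N(\phi')\exp\left(\Big(\theta_r-\frac1{20r}\Big)\frac{|S|n^2}2\right). \]
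Let $\mu$ be the label distribution of $\phi$. By averaging, some word $z$ has $\sum_{x,y}\mu(x)\mu(y)\ln^+d(x,y,z)\ge\theta_r-o(1)$. Giving this label to all of $S$ shows that $N_r(n)\ge N(\phi')\exp((\theta_r-o(1))|S|n^2/2)$. Hence there are at most $e^{-\Omega(n^2)}N_r(n)$ such colourings.

If $S=\emptyset$, then Claim~\ref{clm:sparse} gives the same bound for the colourings that have a wrong edge with respect to $\phi'$. In a colouring without wrong edges every class is bipartite. This proves (i).

If every class of a colouring is bipartite, then it has no wrong edge for one of the $2^{rn}$ labellings $\phi$. Each labelling accounts for at most $N(\phi)$ colourings, which gives (ii).

Finally, let $H$ be optimal. It has at least $N_r(n)$ Fano-free colourings, so by (i) some labelling $\phi$ accounts for at least $2^{-rn-1}N_r(n)$ of them. Then $H\subseteq H(\phi)$, and
\[ N(\phi)\ge\prod_{e\in H}d_\phi(e)\ge2^{-rn-1}N_r(n)\ge2^{-rn-1}N(\phi). \]
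Each missing triple with $d_\phi(e)\ge2$ costs a factor of at least $2$, and (iii) follows.
\end{proof}

Two of the claims use the following observation. Fix a labelling $\phi$ and a colour $i$, and prescribe the wrong edges and their colours. Let $\cP$ be a family of pairwise disjoint sets, each of at most six triples. Suppose that all these triples lie in $B_i(\phi)$, have $d_\phi\ge2$, and are not wrong edges. Then the number of colourings in which no member of $\cP$ consists entirely of edges of colour $i$ is at most
\begin{equation} \label{eq:obs}
(1-r^{-6})^{|\cP|}N(\phi).
\end{equation}
Indeed, if a member of $\cP$ is contained in $H$, then one of its at most $r^6$ colourings is excluded. If it is not, then a factor of at least $2$ in $N(\phi)$ goes unused.

\begin{proof}[Proof of Claim~\ref{clm:star}]
Suppose $(*)$ fails for $v$, $i$, $\{x,x'\}$ and $\{y,y'\}$. There are $e^{o(n^3)}$ ways to specify these, the labelling $\phi$, the wrong edges with their colours, and the colours of the edges at $v$.

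The link of $v$ in colour $i$ then contains $\Omega(n^6)$ choices of disjoint pairs $aa',bb',cc'$, the first two labelled $\{x,x'\}$ and the third labelled $\{y,y'\}$. Their transversals lie in $B_i(\phi)$, and have $d_\phi\ge2$ because $(*)$ fails. Each triple is a transversal for $O(n^3)$ choices. We can thus greedily select $\Omega(n^3)$ choices whose sets of four transversals are disjoint and contain no wrong edge. By (F1), none of these sets has colour $i$ throughout. Now apply~\eqref{eq:obs}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:exceptional}]
There are $O(1)$ choices for the sets $\Lambda_i=\Lambda_i(v)$, so we may fix them. Let $x$ and $y$ be independent samples from the label distribution, and let $\lambda$ be the number of $i$ with $\{x,y\}\in\Lambda_i$. At most $\xi'n^2$ edges at $v$ have a colour $i$ for which their pair of labels is not in $\Lambda_i$. Hence the number of ways to colour the edges at $v$ is at most
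\[ \exp\left(\zeta n^2+(\E\ln^+\lambda+o(1))n^2/2\right). \]

Let $I\ne\emptyset$ be the set of $i$ for which $\Lambda_i$ has a pair inside each side. Choose a word $z$ that, for each $i\notin I$, lies in a side containing no pair of $\Lambda_i$. Write $d=d(x,y,z)$. Let $p$ be the number of indices counted by $\lambda$ but not by $d$, and let $q$ be the number counted by $d$ but not by $\lambda$. Then
\[ \ln^+\lambda-\ln^+d\le p-\frac qr\one_{d\ge3}. \]
Only indices in $I$ can contribute to $p$.

Put $a=1.5^{-r}$, and let $i\in I$. By $(*)$, the pairs of $\Lambda_i$ inside a given side all meet a set of at most two words. By Corollary~\ref{cor:max}(i), these pairs have total probability at most $4a$. Thus $i$ contributes to $p$ with probability at most $4a$. By Corollary~\ref{cor:max}(ii), it contributes to $q$ with probability at least $1/9-4a$. Finally, $\Prob(d\le2)\le r^2a$. For large $r$ we obtain
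\[ \E\ln^+\lambda\le\E\ln^+d+|I|\left(4a-\frac{1/9-4a-r^2a}r\right)\le\theta_r-\frac1{10r}+o(1), \]
using Corollary~\ref{cor:max}(iii). The claim follows, as $\zeta$ is small.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:sparse}]
Take a maximal matching of wrong edges, say of size $k\ge1$. Every wrong edge meets one of its $3k$ vertices. Hence the matching, the wrong edges and their colours can be specified in at most $(ne^{\zeta n^2})^{3k}$ ways.

At least $k/(2r)$ matching edges have the same colour $i$ and lie in the same side of $B_i(\phi')$. Let $Y$ be the other side. By Corollary~\ref{cor:max}, we have $|Y|\ge n/4$, and at least half of the $4$-subsets of $Y$ have labels at pairwise distance at least $2$. We can greedily choose $cn^2$ of these $4$-sets so that no two share a pair, where $c>0$ is an absolute constant.

By (F2), each of our matching edges and each chosen $4$-set give six triples that cannot all have colour $i$. These triples lie in $B_i(\phi')$ and have $d_{\phi'}\ge2$. The sets of six are pairwise disjoint, since a triple determines both the matching edge and the $4$-set. For each matching edge, at most $3\xi'n^2\le cn^2/2$ of the sets contain a wrong edge, and we discard these. By~\eqref{eq:obs}, the number of colourings in question is at most
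\[ N(\phi')\sum_{k\ge1}\left(ne^{\zeta n^2}\right)^{3k}\exp\left(-\frac{ckn^2}{4r^7}\right). \]
This is $e^{-\Omega(n^2)}N(\phi')$ when $\xi$ is small enough.
\end{proof}

\section{Concluding remarks} \label{sec:conc}

We have determined the growth rate in the Erd\H{o}s--Rothschild problem for the Fano plane for all but finitely many $r$, and have described the optimal hypergraphs and their typical colourings. Two questions are left open.

\paragraph{Few colours}
Our results say nothing about $4\le r<r_0$. We have not computed $r_0$, which depends on the constant in Theorem~\ref{thm:FS}. The lower bound $c_r(n)\ge N_r(n)$ holds for every $r$, and it is natural to ask whether $\ln c_r(n)=(\theta_r+o(1))\binom n3$ always holds.

\paragraph{Exact maximisers}
For any given $r\ge r_0$, the constant $\theta_r$ is the maximum of an explicit cubic polynomial over a simplex, and Theorem~\ref{thm:value} evaluates it to within $o(4^{-r}\ln\ln r)$. We do not have a closed formula for it, and we do not know the maximisers exactly. Is there always a maximiser in which the mass of a word depends only on its weight, as it does in Lemma~\ref{lem:lower}?

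\end{document}
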